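\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\Eg}{\mathcal{E}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the endpoint theorem for wave operators
with threshold singularities in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Yajima on $H=-\Delta+V$ in $\R^3$,
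$|V(x)|\le C\ax^{-7-\ep}$: the wave operators are bounded in $L^1$ exactly
when $H$ has no zero energy resonance, and they are bounded in $L^\infty$
if the moments of $V\phi$ of order at most two vanish for every zero energy
state $\phi$. All energies and all types of threshold are covered by one
argument. It uses no earlier $L^p$ bound for wave operators and no Laurent
expansion of the perturbed resolvent.
\end{abstract}

\section{Introduction}

Consider $H_0=-\Delta$ and $H=H_0+V$ in $L^2=L^2(\R^3)$, where $V$ is real
and measurable and, for some $\ep>0$,
\begin{equation}\label{decay}
|V(x)|\le C\ax^{-7-\ep},\qquad \ax=(1+|x|^2)^{1/2}.
\end{equation}
The wave operators are the strong limits
$W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$. Because
$f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$, bounds for $W_\pm$ in Lebesgue spaces
carry estimates for functions of $H_0$ over to functions of $H$.

Which bounds hold is decided at zero energy. Put $L^2_s=\ax^{-s}L^2$, let
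$\la f,h\ra=\int fh\,dx$ be the bilinear pairing, and fix
$\s=(7+\ep)/2$. The spaces of zero energy states and of zero energy
eigenfunctions are
\[
\Ng=\{\phi\in L^2_{-\s}\colon \phi+(-\Delta)^{-1}V\phi=0\},
\qquad \Eg=\Ng\cap L^2 .
\]
They are finite dimensional by compactness. The integral equation shows that
$\phi\in\Ng$ is bounded and equals $-\la V,\phi\ra/(4\pi|x|)+O(|x|^{-2})$ at
infinity. Hence $\Eg=\{\phi\in\Ng\colon\la V,\phi\ra=0\}$. A resonance is an
element of $\Ng\setminus\Eg$. Yajima established the following.
\begin{enumerate}
\item[(a)] For $\Ng=\{0\}$, boundedness of $W_\pm$ in $L^p$ holds in the full
range $1\le p\le\infty$ (\cite{Y95}).
\item[(b)] For arbitrary $\Ng$ it holds when $1<p<3$. The range extends to
$1<p<\infty$ precisely when the moments of $V\phi$, $\phi\in\Ng$, of order
zero and one vanish (\cite{Ydoc}).
\end{enumerate}
After the work of Goldberg and Green \cite{GG} in higher dimensions, he
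obtained the endpoint result for which we give a new proof here.

\begin{theorem}[{\cite[Theorem 1.1]{Y16}}]\label{main}
Assume \eqref{decay}.
\begin{enumerate}
\item[{\rm (1)}] $W_\pm$ are bounded in $L^1$ if and only if $\Ng=\Eg$.
\item[{\rm (2)}] If $\la V,x^\alpha\phi\ra=0$ for all $\phi\in\Ng$ and
$|\alpha|\le2$, then $W_\pm$ are bounded in $L^\infty$, and hence in $L^p$
for all $1\le p\le\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{Y16} takes from \cite{Y06} the high energy bound, the
Laurent expansion of the resolvent at zero, and the bound for the
contribution of its remainder. It splits the kernel of each singular term
into four pieces and finds cancellations among their boundary terms.
Recently Cheng, Miao and Yao \cite{CMY} determined the $L^p$ bounds of the
low energy part for an eigenvalue without resonance in every dimension
$n\ge3$, and found the sharp form of the condition in (2). They use a block
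matrix inversion and kernel estimates, and quote the high energy bound. We
refer to \cite[\S1]{CMY} for further literature, including a version of (2)
by Erdo\u{g}an, Green and LaMaster under stronger decay.

We work instead with one vector valued function, $g(\eta)=V\psi_\eta$, where
$\psi_\eta$ is the distorted plane wave. Fourier inversion in $\eta$ reduces
every bound to one of two explicit operators (Lemmas \ref{born} and
\ref{dyadic}), so that near zero we only need the size of $g$, of
$\int g\,dx$, and of two derivatives. One inversion, the same for all types of
threshold, gives $g=O(|\eta|^{-1})$. Without a resonance $\int g\,dx=O(1)$.
Frequencies $|\eta|\sim\mu\le1$ then contribute $O(\mu)$ to the $L^1$ norm,
and we sum a geometric series. With a resonance one explicit term is left
over, and it has a tail $|x|^{-3}$. Under the condition in (2), $g$ is of
Sobolev class $H^2$ near zero, which suffices for the $L^\infty$ bound.

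Several ingredients are borrowed, although we prove them below. Formula
\eqref{bornformula} is a form of Yajima's formula for the first Born term
\cite{Y95}. The idea of writing further terms as superpositions of first Born
terms comes from \cite{Y95} and from the work of Beceanu \cite{Be} and
Beceanu and Schlag \cite{BS} on the case $\Ng=\{0\}$. Identity \eqref{JK} is
due to Jensen and Kato \cite{JK}. Our inversion is a one-sided variant of the
device of weighting threshold projections by powers of the frequency, see
\cite{CHHZ} and compare \cite{JN}. The only results of scattering theory that
we quote are the classical facts (F1)--(F3) in Section 2.

We write $e_\eta(x)=e^{ix\cdot\eta}$ and normalize the Fourier transform by
$u=\int e_\eta\hat u(\eta)\,d\eta$. Let
$\Dg=\{u\colon\hat u\in C_0^\infty(\R^3)\}$, and let $\|T\|_{p\to p}$ be the
best constant in $\|Tu\|_p\le C\|u\|_p$, $u\in\Dg$. For $T=W_\pm$ such a bound
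extends to every $u\in L^2\cap L^p$. Indeed, if $\theta\in C_0^\infty$ and
$\theta(0)=1$, then $u_n=\theta(D/n)(\theta(\cdot/n)u)\in\Dg$ converges to $u$
in $L^2$ and $\|u_n\|_p\le C\|u\|_p$. We call $T$ {\it good} if
$\|T\|_{1\to1}$ and $\|T\|_{\infty\to\infty}$ are finite. In functions of
$\eta$, the letter $\lam$ always stands for $|\eta|$.

\section{Reduction to low energies}

Since $W_+u=\overline{W_-\bar u}$, it is enough to treat $W=W_-$. Let
$X=L^2_\s$. Multiplication by $V$ maps $L^2_{-\s}$ into $X$. As $\s>7/2$, the
$X$-valued function $Ve_\eta$ is $C^2$, with bounded derivatives of order at
most two. For $\operatorname{Im}\lam\ge0$ let $G_0(\lam)$ be the free
resolvent, with kernel $e^{i\lam|x-y|}/(4\pi|x-y|)$, and put
$M(\lam)=1+VG_0(\lam)$. The $j$-th derivative of this kernel in $\lam$ is
bounded by $|x-y|^{j-1}$. So, again because $\s>7/2$, $G_0(\lam)$ is a $C^3$
function with values in the Hilbert--Schmidt operators $X\to L^2_{-\s}$.
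By the Schwarz inequality we also have
\begin{equation}\label{sup}
\|G_0(\lam)h\|_\infty\le \|G_0(0)|h|\|_\infty\le C\|h\|_{L^2_1}.
\end{equation}

The limiting absorption principle, the absence of positive eigenvalues and
the stationary representation of $W$ give the following, whatever $\Ng$ may
be (\cite{Ag,Ka,Ku}).
\begin{enumerate}
\item[(F1)] $\|G_0(\lam)\|_{\Bb(L^2_s,L^2_{-s})}\le C_s\lam^{-1}$ for $s>1/2$
and $\lam\ge1$.
\item[(F2)] $M(\lam)$ is invertible in $\Bb(X)$ for every $\lam>0$.
\item[(F3)] If $\hat u\in C_0^\infty(\R^3\setminus\{0\})$, then
$Wu=\int\psi_\eta\hat u(\eta)\,d\eta$, where
\[
\psi_\eta=e_\eta-G_0(\lam)g(\eta),\qquad g(\eta)=M(\lam)^{-1}Ve_\eta .
\]
\end{enumerate}
For a locally integrable $L^2_1$-valued function $f(\eta)$ we accordingly
define
\[
\Omega[f]u=\int_{\R^3}G_0(\lam)f(\eta)\,\hat u(\eta)\,d\eta,\qquad u\in\Dg.
\]
By \eqref{sup} the integral converges absolutely at every $x$. Choose a real
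$\chi\in C_0^\infty((\frac12,2))$ with
$\sum_{j\in\mathbb Z}\chi(2^j\lam)^2=1$ for $\lam>0$, and put
\[
F(\lam)=\sum_{j\ge0}\chi(2^j\lam)^2\quad(\lam>0),\qquad F(0)=1.
\]
Then $F=1$ on $[0,1]$, $F=0$ on $[2,\infty)$, and $F(|D|)$ is good.

For a separable Hilbert space $Y$, let $A(Y)$ be the space of functions
$f(\eta)=\int_{\R^3}e^{ia\cdot\eta}\hat f(a)\,da$ with
$\|f\|_{A(Y)}=\int\|\hat f(a)\|_Y\,da<\infty$. This norm is invariant under
dilations of $\eta$. Since $\la a\ra^{-2}\in L^2$, the Schwarz inequality and
Plancherel's theorem give Bernstein's inequality
\begin{equation}\label{bern}
\|f\|_{A(Y)}\le C\|f\|_{H^2(\R^3;Y)},
\end{equation}
with $C$ independent of $Y$.

\begin{lemma}\label{super}
Let $Y$ be continuously embedded in $L^2_1$, and let $m(\eta,x)$ be bounded
and continuous. If $\|\Omega[mh]\|_{p\to p}\le K\|h\|_Y$ for all $h\in Y$,
then $\|\Omega[mf]\|_{p\to p}\le K\|f\|_{A(Y)}$ for all $f\in A(Y)$.
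\end{lemma}

\begin{proof}
By \eqref{sup} and Fubini's theorem,
$\Omega[mf]u=\int\Omega[m\hat f(a)]\bigl(u(\cdot+a)\bigr)\,da$. Now apply
Minkowski's inequality.
\end{proof}

\begin{lemma}\label{born}
{\rm (1)} For $h\in L^2_1$ there is a function $k_h(t,\w)$ on $\R\times\Sph$
such that $\|\la t\ra k_h\|_2\le C\|h\|_{L^2_1}$ and
\begin{equation}\label{bornformula}
G_0(\lam)(e_\eta h)(x)=\int_{\Sph}\int_0^\infty
k_h(x\cdot\w-s/2,\w)\,e_\eta(x-s\w)\,ds\,d\w .
\end{equation}
{\rm (2)} $\Omega[e_\eta f]$ is good if $f\in L^2_1$ is independent of
$\eta$, or if $f\in A(L^2_1)$.

\noindent
{\rm (3)} $\Omega[f]$ is good if $f\in H^2(\R^3;X)$.
\end{lemma}

\begin{proof}
(1) First let $\hat h\in C_0^\infty(\R^3\setminus\{0\})$, and put
\[
k_h(t,\w)=\frac i2\int_0^\infty e^{irt}\,r\hat h(r\w)\,dr .
\]
Plancherel's theorem in $r$ and the identity
$\int|\partial_r(r\hat h)|^2dr=\int|\partial_r\hat h|^2r^2dr$ give
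\begin{equation}\label{kh}
\|k_h\|_1\le C\|\la t\ra k_h\|_2\le C\|\hat h\|_{H^1}\le C\|h\|_{L^2_1}.
\end{equation}
For $\tau>0$ we compute in polar coordinates $\xi=r\w$:
\begin{multline*}
(H_0-\lam^2-i\tau)^{-1}(e_\eta h)(x)
=\int\frac{e^{ix\cdot(\xi+\eta)}\hat h(\xi)}
{|\xi|^2+2\xi\cdot\eta-i\tau}\,d\xi\\
=\int_{\Sph}\int_0^\infty\Bigl(\frac i2\int_0^\infty
e^{ir(x\cdot\w-s/2)}e^{-\tau s/(2r)}\,r\hat h(r\w)\,dr\Bigr)
e_\eta(x-s\w)\,ds\,d\w .
\end{multline*}
On the support of $\hat h$, the $r$-derivatives of $e^{-\tau s/(2r)}$ are
bounded uniformly in $\tau s\ge0$. The inner integral is therefore
$O(\la x\cdot\w-s/2\ra^{-2})$ uniformly in $\tau$, and $\tau\to0$ yields
\eqref{bornformula}. Since $C_0^\infty(\R^3\setminus\{0\})$ is dense in
$H^1(\R^3)$, the general case follows from \eqref{sup} and \eqref{kh}.

(2) Integrating \eqref{bornformula} against $\hat u(\eta)$, we get
\[
\Omega[e_\eta h]u(x)=\int_{\Sph}\int_0^\infty
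k_h(x\cdot\w-s/2,\w)\,u(x-s\w)\,ds\,d\w .
\]
This is bounded by $2\|k_h\|_1\|u\|_\infty$. The substitution $x=y+s\w$ turns
$x\cdot\w-s/2$ into $y\cdot\w+s/2$, so its $L^1$ norm is at most
$2\|k_h\|_1\|u\|_1$. For $f\in A(L^2_1)$ use \eqref{kh} and
Lemma \ref{super}.

(3) As $X\subset L^2_3$, we have
$e_{-\eta}f\in H^2(\R^3;L^2_1)\subset A(L^2_1)$, and (2) applies.
\end{proof}

\begin{proposition}\label{high}
The high energy part $W(1-F(|D|))$ is good.
\end{proposition}

\begin{proof}
Iterating $g=Ve_\eta-VG_0g$ in (F3), we find
\begin{align*}
W(1-F(|D|))={}&\bigl(1-\Omega[e_\eta V]+\Omega[VG_0Ve_\eta]\bigr)(1-F(|D|))\\
&-\Omega[(1-F)(VG_0)^2g].
\end{align*}
The operator $\Omega[e_\eta V]$ is good by Lemma \ref{born}(2). By
\eqref{bornformula}, $VG_0Ve_\eta=e_\eta f(\eta)$ with
\[
f(\eta)=\int_{\Sph}\int_0^\infty e^{-is\w\cdot\eta}f_{s,\w}\,ds\,d\w,\qquad
f_{s,\w}(x)=V(x)k_V(x\cdot\w-s/2,\w).
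\]
Since $\la s\ra\le C\ax\la x\cdot\w-s/2\ra$, we have
\begin{align*}
\|f\|_{A(L^2_1)}=\iint\|f_{s,\w}\|_{L^2_1}\,ds\,d\w
&\le C\Bigl(\iint\la s\ra^2\|f_{s,\w}\|_{L^2_1}^2\,ds\,d\w\Bigr)^{1/2}\\
&\le C\|V\|_{L^2_2}\|\la t\ra k_V\|_2<\infty .
\end{align*}
Thus $\Omega[VG_0Ve_\eta]$ is good as well.

The kernel of $G_0''$ is that of $G_0$ times $-(|x|^2-2x\cdot y+|y|^2)$. So
(F1) with $s=\s-2$ shows that $VG_0$ and $VG_0''$ are $O(\lam^{-1})$ in
$\Bb(X)$ for $\lam\ge1$. Taylor's formula on $[\lam,\lam+1]$ gives the same
for $VG_0'$. With (F2) it follows that $M^{-1}$ and $g$ are bounded for
$\lam\ge1$ together with two derivatives. Hence $(1-F)(VG_0)^2g$ and its
derivatives of order at most two are $O(\la\eta\ra^{-2})$ in $X$. This is
square integrable on $\R^3$, and Lemma \ref{born}(3) applies.
\end{proof}

\subsection{Behavior of $g(\eta)$ near zero}

We denote by $S^k$ the class of $C^2$ functions on $0<|\eta|\le2$, with
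values in $\mathbb C$, $X$ or $\Bb(X)$, such that
\[
\|\partial_\eta^\alpha f(\eta)\|\le C\lam^{k-|\alpha|},\qquad|\alpha|\le2.
\]
Clearly $\lam^k\in S^k$, $S^kS^l\subset S^{k+l}$ and $Ve_\eta\in V+S^1$. Let
$D_j$ have the kernel $|x-y|^{j-1}/(4\pi j!)$. Since $G_0$ is $C^3$, Taylor's
formula gives
\begin{equation}\label{taylor}
M(\lam)\in M(0)+i\lam VD_1-\lam^2VD_2+S^3,\qquad M(0)=1+VD_0 .
\end{equation}
Here $VD_1h=(4\pi)^{-1}\la1,h\ra V$. The kernel of $M(0)$ is $V\Ng$, and the
transpose of $M(0)$ is the operator $1+D_0V$ in $L^2_{-\s}$.

Let $Q$ and $P$ be the orthogonal projections in $X$ onto $\ax^{-2\s}\Ng$ and
$\ax^{-2\s}\Eg$. Thus $Qh=0$ means that $\la\phi,h\ra=0$ for all
$\phi\in\Ng$, and $Ph=0$ means the same for all $\phi\in\Eg$. Consequently
\begin{equation}\label{PQ}
PQ=QP=P,\qquad QM(0)=PM(0)=0,\qquad PVD_1=0 .
\end{equation}
We multiply the equation $Mg=Ve_\eta$ on the left by the invertible operator
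\[
L(\lam)=1+\lam^{-1}Q+\lam^{-2}P .
\]

\begin{proposition}\label{low}
{\rm (1)} There is an invertible $B\in\Bb(X)$ such that $LM\in B+S^1$ and
\begin{equation}\label{g}
g\in(B^{-1}+S^1)\,LVe_\eta .
\end{equation}
{\rm (2)} $g\in S^{-1}$.

\noindent
{\rm (3)} $\la1,g\ra\in-4\pi i\nu\lam^{-1}+S^0$, where $\nu=0$ if $\Ng=\Eg$
and $\nu=1$ otherwise.
\end{proposition}

\begin{proof}
(1) By \eqref{taylor} and \eqref{PQ}, $LM\in B+S^1$ with
\[
B=M(0)+iQVD_1-PVD_2 .
\]
As $B-1$ is compact, $B$ is invertible if it is injective. Let $Bh=0$.
Applying first $P$ and then $Q$, we obtain in turn
\[
PVD_2h=0,\qquad QVD_1h=0,\qquad M(0)h=0 .
\]
The third equation says that $h=V\phi$ with $\phi\in\Ng$. The second gives
$\la V,\phi\ra^2=0$, so $\phi\in\Eg$. The first then gives
$\la V\bar\phi,D_2V\phi\ra=0$. On the other hand $V\phi=-H_0\phi$,
$D_0V\phi=-\phi$ and $D_1V\phi=0$, so that
\begin{equation}\label{JK}
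\begin{split}
\la V\bar\phi,D_2V\phi\ra
&=\lim_{\kappa\downarrow0}\kappa^{-2}
\la V\bar\phi,(G_0(i\kappa)-D_0)V\phi\ra\\
&=-\lim_{\kappa\downarrow0}\la\bar\phi,H_0(H_0+\kappa^2)^{-1}\phi\ra
=-\|\phi\|_2^2 .
\end{split}
\end{equation}
Hence $h=0$, and $B$ is invertible. Together with (F2), this shows that
$N=(LM)^{-1}$ is bounded for $0<\lam\le2$. Differentiating the inverse gives
$N\in S^0$, and then $N-B^{-1}=N(B-LM)B^{-1}\in S^1$. Since $g=NLVe_\eta$, we
have \eqref{g}.

(2) The function $PVe_\eta$ vanishes at $\eta=0$, so it lies in $S^1$. Thus
$LVe_\eta\in S^{-1}$, and we use \eqref{g}.

(3) Suppose that $\psi\in L^2_{-\s}$ solves $(1+D_0V)\psi=c$ with a constant
$c$. Pairing $Mg=Ve_\eta$ with $\psi$, and using \eqref{taylor} and (2), we
get
\begin{equation}\label{pair}
\Bigl(c+\frac{i\lam}{4\pi}\la V,\psi\ra\Bigr)\la1,g\ra\in\la V,\psi\ra+S^1 .
\end{equation}
If $\Ng\ne\Eg$, take $c=0$ and a resonance $\psi$ with $\la V,\psi\ra=1$, and
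divide by $\lam$. If $\Ng=\Eg$, the function $1\in L^2_{-\s}$ annihilates
$\ker M(0)=V\Ng$, so the Fredholm alternative provides a solution $\psi$ for
$c=1$. As $\lam\la1,g\ra\in S^0$ by (2), \eqref{pair} then gives
$\la1,g\ra\in S^0$.
\end{proof}

By (2), $g$ is locally integrable. Applying (F3) to $(1-F(n|D|))u$ and letting
$n\to\infty$, we see that $W=1-\Omega[g]$ on all of $\Dg$. In particular
$WF(|D|)=F(|D|)-\Omega[Fg]$, and Proposition \ref{high} shows that
\begin{equation}\label{red}
W+\Omega[Fg]\quad\text{is good.}
\end{equation}

\section{Resonances and the $L^1$ bound}

In this section we prove Theorem \ref{main}(1). Let
$\chi_\mu(\eta)=\chi(\lam/\mu)$.

\begin{lemma}\label{dyadic}
For $h\in X$ and $\mu>0$,
\[
\|\Omega[\chi_\mu h]\|_{1\to1}\le
C\bigl(\mu|\la1,h\ra|+\mu^2\|h\|_X\bigr).
\]
\end{lemma}

\begin{proof}
We have $\Omega[\chi_\mu h]u=h*w$, where
\[
w(x)=\int\frac{e^{i\lam|x|}}{4\pi|x|}\chi_\mu(\eta)\hat u(\eta)\,d\eta
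=\mu^4\int K(\mu x,\mu y)u(y)\,dy .
\]
Integration over the directions of $\eta$ gives
\[
K(x,y)=\frac{\gamma(|x|+|y|)-\gamma(|x|-|y|)}{|x||y|},\qquad
\gamma(t)=\frac1{16\pi^3i}\int_0^\infty e^{i\lam t}\lam\chi(\lam)\,d\lam,
\]
and $\gamma$ is a Schwartz function. With $s=|y|$,
\[
\int(|K|+|\nabla_xK|)\,dx\le\frac{4\pi}{s}\sum_{j=0,1}\int_0^\infty
(1+r)\,|\gamma^{(j)}(r+s)-\gamma^{(j)}(r-s)|\,dr\le C .
\]
The last step uses the mean value theorem if $s\le1$, and
$1+r\le(1+s)(1+|r\pm s|)$ if $s\ge1$. Therefore $\|w\|_1\le C\mu\|u\|_1$ and
$\|\nabla w\|_1\le C\mu^2\|u\|_1$. It remains to note that
\[
\|h*w-\la1,h\ra w\|_1\le\int|h(z)|\,\|w(\cdot-z)-w\|_1\,dz
\le\||z|h\|_1\|\nabla w\|_1
\]
and $\||z|h\|_1\le C\|h\|_X$.
\end{proof}

\begin{lemma}\label{sum}
Let $f\in S^{-1}$ be $X$-valued and let $\la1,f\ra\in S^0$. Then $\Omega[Ff]$
is bounded in $L^1$.
\end{lemma}

\begin{proof}
For $0<\mu\le1$ let $Y_\mu$ be $X$ with the Hilbert norm
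$(\mu^2|\la1,h\ra|^2+\mu^4\|h\|_X^2)^{1/2}$. By hypothesis, $f(\mu\eta)$ and
its $\eta$-derivatives of order at most two are $O(\mu)$ in $Y_\mu$ for
$\frac12\le|\eta|\le2$. Lemmas \ref{super} and \ref{dyadic} and \eqref{bern}
give
\[
\|\Omega[\chi_\mu^2f]\|_{1\to1}\le C\|\chi_\mu f\|_{A(Y_\mu)}
=C\|\chi_1f(\mu\,\cdot)\|_{A(Y_\mu)}\le C\mu .
\]
By dominated convergence, $\Omega[Ff]u$ is the pointwise sum of
$\Omega[\chi_\mu^2f]u$ over $\mu=1,\frac12,\frac14,\dots$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{L1}
$W$ is bounded in $L^1$ if $\Ng=\Eg$. Otherwise there is $u\in\Dg$ with
$Wu\notin L^1$.
\end{proposition}

\begin{proof}
Fix $\rho\in C_0^\infty(\R^3)$ with $\la1,\rho\ra=1$. By Proposition
\ref{low}, Lemma \ref{sum} applies to $f=g+4\pi i\nu\lam^{-1}\rho$. In view
of \eqref{red},
\[
W-4\pi i\nu\,\Omega[\lam^{-1}F\rho]\quad\text{is bounded in }L^1 .
\]
For $\nu=0$ this is the first statement. For $\nu=1$ take $u\in\Dg$ with
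$\hat u=1$ on $|\eta|\le2$. Then $\Omega[\lam^{-1}F\rho]u=\rho*b$, where, by
integration by parts,
\[
b(x)=\frac1{|x|}\int_0^\infty e^{i\lam|x|}\lam F(\lam)\,d\lam
=-|x|^{-3}+O(|x|^{-4}),\qquad|x|\to\infty .
\]
The function $\rho*b$ has the same asymptotics, so it is not integrable.
\end{proof}

\begin{remark}
The term left over when $\nu=1$ is a smoothed low energy part of the
scattered wave for a resonant point interaction. The wave operators of point
interactions are studied in \cite{DMSY}.
\end{remark}

\section{Zero energy eigenfunctions and the $L^\infty$ bound}

The next proposition, Proposition \ref{L1} and interpolation complete the
proof of Theorem \ref{main}.

\begin{proposition}\label{Linfty}
If $\la V,x^\alpha\phi\ra=0$ for all $\phi\in\Ng$ and $|\alpha|\le2$, then
$W$ is good.
\end{proposition}

\begin{proof}
We have $\Ng=\Eg$, so $Q=P$. Each $\phi\in\Eg$ is bounded, so
$\ax^3V\phi\in L^1$ and $\la\phi,Ve_\eta\ra$ is a $C^3$ function of $\eta$.
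By hypothesis its Taylor polynomial of degree two at $\eta=0$ vanishes. Hence
$PVe_\eta\in S^3$ and $LVe_\eta\in V+S^1$, and \eqref{g} gives
$g\in B^{-1}V+S^1$.

Thus $Fg$ and its first derivatives are bounded, and its second derivatives
are $O(|\eta|^{-1})$, which is square integrable near the origin of $\R^3$.
These are also its distributional derivatives, since the boundary terms on
$|\eta|=r$ are $O(r^2)$. So $Fg\in H^2(\R^3;X)$, and we conclude by
Lemma \ref{born}(3) and \eqref{red}.
\end{proof}

\begin{remark}
The same argument recovers, in three dimensions, the sharp condition of
\cite{CMY}: {\it $W$ is bounded in $L^\infty$ if and only if
$\la V\phi,q\ra=0$ for all $\phi\in\Ng$ and all harmonic polynomials $q$ of
degree at most two.} The condition says that the Taylor polynomial above is a
multiple of $|\eta|^2$ or, equivalently, that $\lam^{-2}\la\phi,Ve_\eta\ra$
has a limit as $\eta\to0$. If it holds, $LVe_\eta$ is still constant modulo
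$S^1$, and the proof above applies.

Conversely, let $W$ be bounded in $L^\infty$ and let $h\in L^2_{-\s}$. Since
$V\psi_\eta=g(\eta)$ and $Vh\in L^1$,
\[
\Bigl|\int\la h,g(\eta)\ra\hat u(\eta)\,d\eta\Bigr|
=|\la Vh,Wu\ra|\le C_h\|u\|_\infty,\qquad u\in\Dg .
\]
So $\la h,g\ra$ is the Fourier transform of a finite measure. It follows that
$g$ is bounded and converges weakly in $X$ as $\eta\to0$. The same is then
true of $LVe_\eta\in(B+S^1)g$. Applying $Q-P$ and $P$, we see that
$\lam^{-1}(Q-P)Ve_\eta$ and $\lam^{-2}PVe_\eta$ converge. In particular
$QVe_\eta\to0$, which means $\Ng=\Eg$, and $\lam^{-2}\la\phi,Ve_\eta\ra$
converges for every $\phi\in\Ng$.
\end{remark}

\end{document}
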